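# FCC-ee Running Scenarios in the SMEFT beyond Benchmarks: Bounds for Arbitrary Luminosities

Claude

*Autonomous unpublished manuscript*

## Abstract

Global SMEFT fits of selected FCC-ee scenarios indicate that the top-quark run matters more than extra luminosity at lower energies. We extend this comparison to every assignment of luminosities to the four energy stages. For any combination of Wilson coefficients, we derive the best possible bounds that follow from the baseline fits with and without the top-quark run. We then apply these and stronger inequalities to published projections, assuming a Gaussian likelihood and the luminosity scaling adopted there. For the marginalised Higgs self-coupling, an FCC-ee without a top-quark run needs more than 80 times the baseline luminosity to match a descoped machine that has one. Fifteen days of top running outperform a 14-year extension of the lower-energy programme. At least 45% of the baseline variance can be removed by FCC-ee luminosity alone. The top-mass benefit saturates much earlier. With aggressive theory uncertainties, a threshold scan of about 31 fb⁻¹, or 1% of the baseline top-run luminosity, retains 95% of the electroweak-fit mass reach in every operator direction.

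## 1 Introduction

The 2026 European Strategy recommends the FCC-ee as the next flagship collider at CERN, with a descoped version as the fallback. Descoping halves the number of interaction points (IPs), lowers the beam power and omits the top-quark run. The instantaneous luminosity falls to 0.365 of its baseline value, and recovering the statistics below the top threshold takes 23 years instead of nine [1].

The most complete assessment of these options in the Standard Model Effective Field Theory (SMEFT) is due to Celada, Hammou, ter Hoeve and Thomas [2]. They fit 61 Wilson coefficients in eight FCC-ee scenarios with the SMEFiT setup of Ref. [3]. They find that luminosity makes little difference without the top-quark run, that a five-year staged run restores much of the reach, and that upscoping brings small gains. The indirect determination of the Higgs self-coupling, proposed in Ref. [4], had been analysed globally in Refs. [5, 6]. More recently, Greljo, Maura, Stefanek and Valenti [7] found that omitting the threshold measurement of the top mass can reduce the mass reach by up to a factor of three.

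These comparisons leave three questions open. First, how much luminosity below threshold would replace the top-quark run? Second, how short can that run be and still be preferable to a longer programme without it? Third, do the small gains from upscoping mean that FCC-ee statistics no longer matter?

In this work we answer them with inequalities. These hold for any set of linear EFT predictions and correlations, so they apply to the full 61-dimensional fit, including its renormalisation-group effects. We perform no new fit. All numbers follow from published values by the arithmetic shown.

The underlying mathematical tools are classical. Concavity of information is standard in optimal experimental design [8]. The four-point inequality of Sect. 4.2 is a Löwner determinant inequality [9], and its use for extrapolation parallels the Bergman–Milton bounds for composite materials [10]. Luminosity sharing in EFT fits was studied numerically in Ref. [11], and the derivative of the profiled information with respect to exposure in Ref. [12]. Our contribution is the set of bounds on FCC-ee run plans obtained from these tools.

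Sect. 2 defines the scenarios and Sect. 3 states our assumptions. Sect. 4 derives and applies the bounds, and Sect. 5 concludes. App. A examines how tight and how robust the numerical results are.

## 2 General FCC-ee scenarios

A run plan is a set of integrated luminosities $\ell_Z,\ell_{WW},\ell_{Zh}>0$ and $\ell_t\equiv y\ge0$, in units of the baseline values 205, 19.2, 10.8 and 3.12 ab⁻¹. When the three lower-energy ratios share a value $x$, we write the plan as $(x,y)$. Table 1 lists the eight plans fitted in Ref. [2].

| Scenario | $(x,y)$ | $\sigma_\kappa$ | Range of $\sigma_\kappa^{-2}$ |
|---|---|---|---|
| No top-quark run | $(0.365,0)$, $(0.6,0)$, $(1,0)$ | 0.280 | 12.7096 – 12.8008 |
| 2 IPs, staged top run | $(0.365,0.365)$ | 0.203 | 24.1474 – 24.3866 |
| 4 IPs, staged top run | $(0.6,0.6)$ | 0.183 | 29.6980 – 30.0244 |
| Baseline | $(1,1)$ | 0.164 | 36.9545 – 37.4080 |
| Upscoped | $(1.2,1.2)$ | 0.158 | 39.8053 – 40.3125 |
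| Upscoped, top only | $(1,1.5)$ | 0.155 | 41.3560 – 41.8932 |

**Table 1.** Marginalised 68% bounds $\sigma_\kappa$ on the self-coupling modifier $\delta\kappa_3$, from Sect. 4.4 of Ref. [2]. The last column allows for a rounding error of $\pm0.0005$.

### 2.1 Descoped plans

The nine-year programme of the 2-IP machine is $(0.365,0)$, and its 23-year version is $(1,0)$. We define one year of top running at this machine as one fifth of the staged run of Ref. [2], so $T$ years give $y=0.073\,T$. This counts data taking at the average rate and excludes the installation shutdown.

### 2.2 Upscoped and rebalanced plans

We consider uniform upscoping $(t,t)$ for all $t>1.2$ and top-only upscoping $(1,y)$ for all $y>1.5$.

We also consider the rebalanced plan $(0.718,1.5)$, which fits within the 14 baseline years. At constant rates it takes $9x+5y<14$ years. If the first two $Z$ years and the first top year deliver half the luminosity [1], it takes $(8x+1)+(4.5y+0.5)<14$ years.

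## 3 Analysis setup

**Statistical model.** We assume linear predictions $Kc$, flat priors and a Gaussian likelihood with positive-definite covariance

$$
\Sigma(\ell)=\sum_{j}\frac{\Sigma_j}{\ell_j},\qquad \Sigma_j=S_jS_j^{\top},\qquad j\in\{0,Z,WW,Zh,t\}. \tag{3.1}
$$

The bookkeeping variable $\ell_0=1$ accompanies every uncertainty that is independent of the FCC-ee luminosity, including LEP, (HL-)LHC and theory uncertainties. Eq. (3.1) expresses the prescription of Ref. [2], in which each error is either fixed or scaled as $1/\sqrt{\mathcal L}$. The matrix $\Sigma_t$ acts only on the top-run data and is non-singular on them.

To include parametric uncertainties, we count the SM inputs among the parameters $c$ and their measurements among the data. The HL-LHC top mass is always retained.¹ The Fisher matrix $F=K^\top\Sigma^{-1}K$ is taken to be invertible, as Ref. [2] finds with and without the top-quark run.

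The SMEFiT likelihood also contains a Poisson-distributed Drell–Yan dataset. Its non-Gaussian effects are reported to be small [3], and we neglect them.

**Figures of merit.** For a combination $\theta=a^\top c$ of Wilson coefficients, the variance is $V=a^\top F^{-1}a$ and the information is $I=1/V$. The mass reach scales as $\Lambda\propto I^{1/4}$. An individual fit is the special case with one Wilson coefficient.

**Variational formulae.** The information and the variance satisfy

$$
I(\ell)=\min\Big\{\sum_j\ell_j|z_j|^2\;:\;Kc=\sum_jS_jz_j,\quad a^\top c=1\Big\}, \tag{3.2}
$$

$$
V(\ell)=\min\Big\{\sum_j\frac{w^\top\Sigma_jw}{\ell_j}\;:\;K^\top w=a\Big\}. \tag{3.3}
$$

In Eq. (3.2), the minimum at fixed $c$ lies at $z_j=S_j^\top\Sigma^{-1}Kc/\ell_j$ and equals $c^\top Fc$. Minimising over $c$ then gives $1/(a^\top F^{-1}a)$. At $y=0$ the vector $z_t$ is unpenalised and absorbs the top-run data, so Eq. (3.2) also describes the fit without that run. Eq. (3.3) is the Gauss–Markov theorem, with minimiser $w=\Sigma^{-1}KF^{-1}a$.

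In both formulae the constraints are independent of $\ell$. A minimum of linear functions with non-negative coefficients is concave and non-decreasing. Hence:

- **(P1)** $I$ is non-decreasing, concave and homogeneous of degree one in the five variables $\ell_j$.
- **(P2)** $V$ is concave in the variables $1/\ell_j$.

¹ *If a published fit drops this measurement when the top-quark run is present, restoring it can only increase $I$. Our guarantees for short top runs then still hold. Our other numerical bounds extrapolate only among benchmarks with $y>0$ or only among those with $y=0$, and are unaffected.*

## 4 Global SMEFT bounds

### 4.1 Comparison of arbitrary descoped plans

**Range of the mass reach.** Let $I_n=I(1,0)$ be the baseline information without the top-quark run, and let $\Delta=I(1,1)-I_n$ be the gain from that run. Let $m$ and $M$ be the smallest and largest of $1,\ell_Z,\ell_{WW},\ell_{Zh}$. Then, for every $\theta$ and every run plan,

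$$
m\,I_n+\min(y,m)\,\Delta\;\le\;I(\ell)\;\le\;M\,I_n+\max(y,M)\,\Delta . \tag{4.1}
$$

At $y=0$ the upper bound improves to $MI_n$. No better bounds follow from $I_n$ and $\Delta$ alone.

To prove this, set $h(u)=I(1,u)$. Monotonicity and homogeneity give

$$
m\,h(y/m)\le I(\ell)\le M\,h(y/M).
$$

The function $h$ is concave and non-decreasing, with $h(0)=I_n$ and $h(1)=I_n+\Delta$. Therefore

$$
I_n+\min(u,1)\,\Delta\le h(u)\le I_n+\max(u,1)\,\Delta ,
$$

and the bounds follow.

For optimality, let $\ell_*$ be the variable among $\ell_0,\ell_Z,\ell_{WW},\ell_{Zh}$ that equals $m$ (for the lower bound) or $M$ (for the upper bound). Consider

$$
I=I_n\ell_*+\Delta\,y
\qquad\text{and}\qquad
I=I_n\ell_*+\frac{(1+\delta)\,\Delta}{1/\ell_*+\delta/y}. \tag{4.2}
$$

The first describes two independent measurements of $\theta$. In the second, the last term arises when one stage measures $\theta+\nu$ and the top-quark run measures the otherwise free coefficient $\nu$. Both have the prescribed $I_n$ and $\Delta$.

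The first saturates the lower bound for $y\le m$, and the upper bound for $y\ge M$ or $y=0$. The second approaches the bounds in the remaining cases as $\delta\to0$.

**Break-even length of the top-quark run.** Suppose the baseline top-quark run multiplies the reach of a coefficient by $r$, so that $\Delta=(r^4-1)I_n$. Insert $m=0.365$ and $y=0.073\,T$ in Eq. (4.1). The nine-year descoped programme followed by $T$ years of top running is then at least as sensitive as the 23-year programme whenever

$$
T\;\ge\;\frac{8.7}{r^4-1},\qquad r\ge1.29 . \tag{4.3}
$$

The condition on $r$ ensures that the break-even point has $y\le m$. Seven months therefore suffice for every coefficient whose reach the baseline top-quark run at least doubles.

For $c_{t\ell}$, Ref. [2] quotes approximate marginalised reaches of 1.5 TeV without the run and 4 TeV with it. At these values $r^4\simeq50.6$, and about nine weeks suffice. Reaching 4 TeV without the run would require $M>50$.

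Eq. (4.1) also limits what any coefficient can lose. Converting one of the 23 years into top running leaves $x\ge0.95$ at the rates of Ref. [1]. No reach, individual or marginalised, then falls by more than $1-0.95^{1/4}<1.3\%$. The reach on $c_{t\ell}$ meanwhile rises from 1.5 TeV to above 2.1 TeV.

**Luminosity needed for the top mass.** Now hold all other data fixed and vary only the uncertainty $s$ of the threshold measurement of $m_t$. Let $s_1$ be its value for the full scan. Let $\sigma_0$ be the uncertainty on $m_t$ that the other data give in a pure SM fit. Then, for every $\theta$, any number of free coefficients and all $s\ge s_1$,

$$
\frac{\Lambda(s)}{\Lambda(s_1)}\;\ge\;\left(\frac{\sigma_0^2+s_1^2}{\sigma_0^2+s^2}\right)^{1/4}. \tag{4.4}
$$

To see this, minimise the $\Delta\chi^2$ of the other data over all parameters except $\theta$ and $\delta m_t$. The result is a non-negative form $A\theta^2+2B\theta\,\delta m_t+J\,\delta m_t^2$. Setting all Wilson coefficients to zero is an allowed choice at $\theta=0$, so $0<J\le\sigma_0^{-2}$.

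Adding $\delta m_t^2/s^2$ and minimising over $\delta m_t$ gives

$$
I(s)=\Big(A-\frac{B^2}{J}\Big)+\frac{B^2/J}{1+Js^2}. \tag{4.5}
$$

The first term is non-negative and independent of $s$, so $I(s)/I(s_1)\ge(1+Js_1^2)/(1+Js^2)$. This ratio is non-increasing in $J$, and substituting $J=\sigma_0^{-2}$ proves Eq. (4.4).

Eq. (3.1) of Ref. [7] estimates the loss, relative to an exactly known input, for new physics perfectly aligned with that input. Eq. (4.4) is a bound of the same kind that covers all directions, marginalised fits and scans of any length.

We evaluate it for the $Z$- and $W$-pole fit of Ref. [7], treating the scan as a measurement of $m_t$ alone. The full scan uses about 410 fb⁻¹ and has an experimental uncertainty of 6.8 MeV [13]. We scale this entire uncertainty as $1/\sqrt{\mathcal L}$, which is the pessimistic choice for a shorter scan. In the conservative scenario we add a fixed theory error of 25 MeV in quadrature.

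| Theory scenario | $\sigma_0$ [MeV] | $s_1$ [MeV] | Sufficient $s$ [MeV] | Sufficient scan [fb⁻¹] |
|---|---|---|---|---|
| Conservative | 151 | 25 | 77 | 4 |
| Aggressive | 50 | 6.8 | 25 | 31 |
| Experimental errors only | 12 | 6.8 | 9.46 | 212 |

**Table 2.** Threshold scans that retain at least 95% of the full-scan mass reach in every direction. The values of $\sigma_0$ and $s_1$ are taken as printed in Tables 1 and 2 of Ref. [7].

The 2-IP machine delivers 0.31 ab⁻¹ per year at threshold [1], so 31 fb⁻¹ takes a tenth of a running year. Lower luminosity below threshold increases $\sigma_0$ and only relaxes the requirement.

### 4.2 Reach of an upscoped run

Consider the uniform plans $(t,t)$, and let $g(t)$ be either $I(t)$ or $tV(t)$. Suppose $g$ takes the values $g_1<g_2<g_3$ at $t_1<t_2<t_3$. Write $g[s,t]=(g(t)-g(s))/(t-s)$. Then, for all $t>t_3$,

$$
g(t)\;\ge\;g_1+\frac{g_3-g_1}{1-\beta\,\dfrac{t-t_3}{t-t_1}},
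\qquad \beta=\frac{g[t_2,t_3]}{g[t_1,t_2]}. \tag{4.6}
$$

The choice $g=I$ bounds the variance from above, and $g=tV$ bounds it from below. Three fits thus bracket every larger uniform luminosity, for any coefficient.

For the derivation, note that the objective in Eq. (3.2) is $p+tq$, with $p=|z_0|^2$ and $q=\sum_{j\ne0}|z_j|^2$. On the space $Kc=\sum_jS_jz_j$ the form $p+q$ is positive definite, because $K$ has no kernel. Diagonalising $p$ and $q$ simultaneously gives

$$
V(t)=\sum_k a_k^2\,\phi_k(t),\qquad \phi_k(t)=\frac1{p_k+tq_k},\qquad p_k,q_k\ge0, \tag{4.7}
$$

where $a_k$ are the components of the functional $a^\top c$ in that basis.

For $f=-V$ and for $f=tV$ it follows that $f[s,t]=\sum_k\mu_k\phi_k(s)\phi_k(t)$, with $\mu_k=a_k^2q_k$ and $\mu_k=a_k^2p_k$ respectively. With $t_4=t$, the Cauchy–Binet formula yields

$$
\begin{aligned}
&f[t_1,t_3]\,f[t_2,t_4]-f[t_1,t_4]\,f[t_2,t_3]\\
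&\quad=(t_2-t_1)(t_4-t_3)\sum_{i<k}\mu_i\mu_k\,(p_iq_k-p_kq_i)^2\prod_{n=1}^4\phi_i(t_n)\phi_k(t_n)\;\ge\;0 .
\end{aligned} \tag{4.8}
$$

In terms of the cross-ratio

$$
X(f)=\frac{(f_2-f_1)(f_4-f_3)}{(f_3-f_2)(f_4-f_1)},
$$

Eq. (4.8) states that $X(f)\ge X(t)$. A cross-ratio is unchanged by $f\to-1/f$, so the same holds for $I$. Solving $X(g)\ge X(t)$ for $g_4$ gives Eq. (4.6).

Rounding is straightforward to include. The ratio $X(g)$ increases with $g_2$ and decreases with $g_1$ and $g_3$. Eq. (4.6) therefore remains valid with lower limits for $g_1,g_3$ and an upper limit for $g_2$, provided their order is preserved.

### 4.3 How much of the variance is statistical?

Define $\eta=1-V(t\to\infty)/V(t=1)$. This is the fraction of the baseline variance that FCC-ee luminosity alone can remove.

Let $R$ be the factor by which a reach grows in the 120% scenario. Applying (P2) at $1/t=0,\,5/6,\,1$ gives $V(\infty)\le6V(1.2)-5V(1)$, that is,

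$$
\eta\;\ge\;6\,(1-R^{-4}). \tag{4.9}
$$

Equality holds when $V$ is affine in $1/t$.

A gain in reach of only 2.2% thus implies $\eta\ge1/2$. Even a purely statistical fit gains just $1.2^{1/4}-1\simeq4.7\%$. The small changes under upscoping seen in Ref. [2] therefore do not, by themselves, show that FCC-ee statistics are subdominant. This is compatible with the importance of HL-LHC systematics found there, since the removable fractions of different error sources can add up to more than one.

### 4.4 Higgs self-coupling

We now set $V=\sigma_\kappa^2$. In each inequality we use the least favourable ends of the ranges in Table 1.

**Without a top-quark run.** Concavity through $x=0.365$ and $x=1$ gives

$$
I(x,0)\le12.8008+\frac{0.0912}{0.635}\,(x-1),\qquad x\ge1. \tag{4.10}
$$

At $x=80$ the right-hand side is below 24.1470, whereas the 2-IP machine with a staged top-quark run has $I\ge24.1474$. By monotonicity, **no plan without a top-quark run matches that machine if each of its luminosities is at most 80 times the baseline.** Matching the full baseline requires a factor above 169.

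**With a short top-quark run.** Concavity between $(0.365,0)$ and $(0.365,0.365)$ gives

$$
I(0.365,\,0.073\,T)\ge12.7096+2.2875\,T,\qquad 0\le T\le5. \tag{4.11}
$$

The entire 14-year extension below threshold adds at most 0.0912 to $I$. One year of top running adds at least 25 times as much. **The 23-year programme is already surpassed at $T=0.04$, or 15 days.**

The break-even time is this short because the extension contributes so little. Approaching the baseline precision still takes a long run. Concavity through $(1,1)$ and $(1,1.5)$ gives

$$
I(x,y)\le29.512+7.896\,y,\qquad x\le1,\quad 0<y\le1. \tag{4.12}
$$

A top-quark run scaled to 1% of the baseline therefore leaves $\sigma_\kappa>0.183$. The top-mass and self-coupling benefits are obtained on very different luminosity scales.

**Uniform upscoping.** We apply Eq. (4.6) at $t_n=0.365,\,0.6,\,1.2$. The inputs are $(24.147,\,30.025,\,39.805)$ for $I$ and $(0.014967,\,0.020204,\,0.029767)$ for $tV$. Rounding $\beta$ down and writing $u=(t-1.2)/(t-0.365)$, we obtain

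$$
I(t)\ge24.147+\frac{15.658}{1-0.651\,u},
\qquad
tV(t)\ge0.014967+\frac{0.0148}{1-0.715\,u}. \tag{4.13}
$$

As $t\to\infty$, the first bound gives $I\ge69.0$. Since the baseline has $I\le37.408$, it follows that **$\eta>45\%$**, with no improvement in HL-LHC or theory uncertainties. If the printed values are taken as exact, the bound becomes 53%.

**Top-only upscoping.** Applying (P1) and (P2) at $y=1$ and $y=1.5$ gives, for $y\ge1.5$,

$$
I(1,y)\le41.894+4.940\,(2y-3),\qquad
V(1,y)\le0.024181-0.002552\,(2-3/y). \tag{4.14}
$$

**Rebalancing at fixed running time.** Eq. (4.13) gives $V(1.5,1.5)\ge0.022143$, and Table 1 gives $V(1,1.5)\le0.024181$. Concavity in $1/x$ at fixed $y=1.5$ then implies

$$
V(0.718,1.5)\le V(1,1.5)+3\Big(\frac1{0.718}-1\Big)\big[V(1,1.5)-V(1.5,1.5)\big]\le0.026584. \tag{4.15}
$$

Thus $\sigma_\kappa<0.1631$, while the baseline has $\sigma_\kappa\ge0.1635$. The guaranteed gain is small, but it shows that the baseline division of the 14 years is not optimal for this coupling.

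| Plan | $(x,y)$ | Bound on $\sigma_\kappa$ |
|---|---|---|
| No top run, 80 × baseline | $(80,0)$ | $>0.2035$ |
| 2 IPs, one top year | $(0.365,0.073)$ | $<0.259$ |
| 2 IPs, three top years | $(0.365,0.219)$ | $<0.227$ |
| Rebalanced 14 years | $(0.718,1.5)$ | 0.1545 – 0.1631 |
| Top run doubled | $(1,2)$ | 0.146 – 0.152 |
| Top run tripled | $(1,3)$ | 0.132 – 0.148 |
| Uniform 150% | $(1.5,1.5)$ | 0.148 – 0.153 |
| Uniform 200% | $(2,2)$ | 0.137 – 0.146 |
| Uniform 300% | $(3,3)$ | 0.120 – 0.139 |
| Unlimited luminosity | $(\infty,\infty)$ | $<0.121$ |

**Table 3.** Bounds on the marginalised self-coupling precision for plans not fitted in Ref. [2].

## 5 Conclusion

We have extended the SMEFT comparison of FCC-ee scenarios from eight benchmarks to arbitrary luminosities. Eq. (4.1) gives the exact range allowed by the two baseline fits for any coefficient, and Eq. (4.3) gives a sufficient length for a staged top-quark run.

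The preference for such a run suggested in Ref. [2] holds by a wide margin. For the Higgs self-coupling, 80 times the baseline luminosity below threshold cannot replace it, and 15 days of top running outperform 14 additional years without it. Luminosity does remain valuable once the run is included, since it can remove at least 45% of the self-coupling variance. The top-mass benefit is much cheaper. With aggressive theory uncertainties, 1% of the baseline top-run luminosity spent at threshold secures 95% of the electroweak-fit reach in every direction.

The inequalities are exact within the model of Eq. (3.1), and their numerical consequences inherit the accuracy of the published inputs. They do not cover new energies or new observables, and they compare running times without pricing the additional RF system. The same formulae can be applied to each of the 61 coefficients, and to future updates of the projections, without further fits.

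## A Supplementary results

**Consistency and tightness.** The function

$$
I(x,y)=12.66+0.14\,x+\Big(0.015+\frac{0.007}{x}+\frac{0.019}{y}\Big)^{-1} \tag{A.1}
$$

is realised by a fit of the form (3.1), through the construction below Eq. (4.2). It gives $\sigma_\kappa=0.28048$, $0.28012$ and $0.27951$ for the three plans without a top-quark run. For the other five plans, in the order of Table 1, it gives $0.2028$, $0.1829$, $0.1640$, $0.1579$ and $0.1550$.

All eight published values are reproduced to their printed digits, so they are compatible with our assumptions. In this example, matching the staged 2-IP programme without a top-quark run takes $x\simeq83$, and the break-even time is about 8.5 days. Given only Table 1, the factor 80 is therefore optimal to within 5%, and the 15 days to within a factor of two.

**Larger input errors.** The published values may carry sampling noise or small non-Gaussian effects beyond rounding. Suppose each differs from its Gaussian value by at most $\epsilon$, and set

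$$
N_\pm=(0.280\mp\epsilon)^{-2},\qquad P=(0.203+\epsilon)^{-2}.
$$

The arguments of Sect. 4.4 give a necessary luminosity factor $1+0.635\,(P-N_+)/(N_+-N_-)$ and a sufficient break-even time of $5\,(N_+-N_-)/(P-N_-)$ years. The bound on $\eta$ follows from Eq. (4.6) as before.

| $\epsilon$ | Luminosity factor exceeds | Sufficient top running | $\eta$ exceeds |
|---|---|---|---|
| 0.0005 | 80 | 15 days | 45% |
| 0.001 | 39 | 30 days | 39% |
| 0.002 | 19 | 60 days | 29% |
| 0.005 | 7 | 155 days | 8% |

**Table 4.** Dependence of the self-coupling results on the accuracy of the inputs.

The advantage of a short top-quark run survives input errors ten times larger than rounding. The bound on $\eta$ weakens more quickly, and we establish the rebalancing gain of Eq. (4.15) only at the printed accuracy.
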